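\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questionx}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\f}{\bm f}
\newcommand{\V}{\mathrm V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Df}{\mathsf D^{\mathsf f}}
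\newcommand{\lotimes}{\otimes^{\mathsf L}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Frac}{Frac}

\title{Multiplicity bounds on cohomological support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Grifo, and Pollitz proved that the cohomological support variety of a nonzero complex over an artinian local ring has codimension less than the Loewy length of the ring. We extend this bound to all local rings, in every characteristic, by weighting the Loewy length with multiplicities. Over an unmixed ring of multiplicity $e$ it follows that the codimension is at most $e-1$. Over a Cohen-Macaulay ring we prove the exponentially stronger bound $\log_2e$, with equality only for complete intersections. Both bounds are optimal for every $e$, the first one already among domains.
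\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a noetherian local ring with residue field $k$. Write its completion as $Q/I$, with $(Q,\m)$ regular and $I\subseteq\m^2$, and let $n=\varepsilon_2(R)$ be the minimal number of generators of $I$. Each complex $M$ of $R$-modules with finitely generated homology has a \emph{cohomological support variety}
\[
\V_R(M)\subseteq\mathbb A^n_k\,.
\]
This cone records the equations $f\in I$ for which $\widehat M$ has infinite projective dimension over $Q/(f)$. The construction goes back to Avramov \cite{Avr89} for complete intersections, and to Jorgensen \cite{Jor02} and Pollitz \cite{Pol19,Pol21} in general.

Over a complete intersection every cone occurs \cite{Ber07}. Briggs, Grifo, and Pollitz discovered that over other rings the supports can be forced to be large. Their main theorem \cite[Theorem A]{BGP24} says that if $\HH(M)\neq0$, then
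\begin{align}
\dim\V_R(M)&\ges\varepsilon_2(R)-\codepth R\,,\label{e_codepth}\\
\dim\V_R(M)&\ges\varepsilon_2(R)-\ell\ell(R)+1\quad\text{if $R$ is artinian},\label{e_loewy}
\end{align}
and that \eqref{e_codepth} is strict unless $R$ is complete intersection. Here $\codepth R=\dim Q-\depth R$, and $\ell\ell(R)$ is the Loewy length. For rings defined by monomials they later replaced the codepth in \eqref{e_codepth} by the height of $I$ \cite{BGP25}. The present paper is about the other inequality. It is insensitive to the embedding dimension, but it is confined to dimension zero. In higher dimension the basic measure of the size of $R$ is its multiplicity $e(R)$, which suggests:

\begin{questionx}\label{q_main}
How small can $\V_R(M)$ be over a local ring of given multiplicity?
\end{questionx}

We define the \textbf{weighted Loewy length} of $R$ to be
\[
\lambda(R)\coloneqq\min\Big\{\sum_{i=1}^s e(\widehat R/\p_i)\ \Big|\ \p_1,\ldots,\p_s\in\Spec\widehat R\text{ and }\p_1\cdots\p_s=0\Big\}\,,
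\]
where primes may be repeated. It equals $\ell\ell(R)$ when $R$ is artinian, and it never exceeds the arithmetic degree of $\widehat R$. In particular $\lambda(R)\les e(R)$ when $\widehat R$ is unmixed; see \ref{c_lambda}.

\begin{introthm}\label{thmA}
Let $R$ be any local ring and $M$ a complex with $\HH(M)$ nonzero and finitely generated. Then
\[
\dim\V_R(M)\ges\varepsilon_2(R)-\lambda(R)+1\,.
\]
In particular, $\dim\V_R(M)\ges\varepsilon_2(R)-e(R)+1$ if $\widehat R$ is unmixed. If $R$ is Cohen-Macaulay, then
\[
\dim\V_R(M)\ges\varepsilon_2(R)-\log_2e(R)\,,
\]
and this inequality is strict unless $R$ is complete intersection.
\end{introthm}

The first inequality removes the artinian hypothesis from \eqref{e_loewy}. The last one is new already for artinian rings, where it can be exponentially better than both \eqref{e_codepth} and \eqref{e_loewy}; see Example~\ref{ex_fiber}.

It is natural to hope that the logarithmic bound holds for all unmixed rings, or at least for domains. It does not. The next result shows that Theorem~\ref{thmA} is the exact answer to Question~\ref{q_main}.

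\begin{introthm}\label{thmB}
Fix $e\ges1$. As $R$ ranges over the complete local rings of multiplicity $e$, and $M$ over the $R$-complexes with nonzero finitely generated homology, the supremum of $\codim\V_R(M)$ is
\begin{enumerate}
\item $\lfloor\log_2e\rfloor$ if $R$ is required to be Cohen-Macaulay;
\item $e-1$ if $R$ is required to be unmixed, or to be a domain;
\item infinite if no condition is imposed.
\end{enumerate}
\end{introthm}

The logarithmic bound has a more precise form: if $c=\codim\V_R(M)$ and $d_1\les\cdots\les d_n$ are the orders of the equations of a Cohen-Macaulay ring $R$, then $e(R)\ges d_1\cdots d_c$; see Theorem~\ref{t_cm}. When the equations are forms of one degree, the same argument bounds the whole Hilbert series, for rings of any depth.

\begin{introthm}\label{thmC}
Let $R$ be the local ring at the origin of $k[x_1,\ldots,x_m]/I$, where $I$ is generated by forms of degree $d\ges2$. For any complex $M$ with $\HH(M)$ nonzero and finitely generated there is a coefficientwise inequality
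\[
\sum_{j\ges0}\rank_k(\m^jR/\m^{j+1}R)\,z^j\ \succcurlyeq\ \frac{(1+z+\cdots+z^{d-1})^{c}}{(1-z)^{\depth R}}\,,\qquad c=\codim\V_R(M)\,.
\]
\end{introthm}

For these rings, \eqref{e_codepth} and \eqref{e_loewy} come from the coefficients of $z$ and $z^c$, respectively. We do not know whether Theorem~\ref{thmC}, read with $d=2$, holds for all local rings.

The bounds in \cite{BGP24} are obtained from levels and the Lusternik-Schnirelmann category. Ours rest on a nonvanishing statement for tensor products of matrix factorizations, Lemma~\ref{l_key}. It is a version for complexes of the fact that a maximal Cohen-Macaulay module without free summands over a Gorenstein ring cannot map onto a nonzero module of finite projective dimension; that fact is applied to Loewy lengths in \cite[Section 1]{ABIM10}. For the logarithmic bound we combine the lemma with the generalized matrix factorizations of Herzog, Ulrich, and Backelin \cite{HUB91}. The closest earlier results concern \emph{modules} of finite projective dimension: Iyengar, Ma, and Walker use the same factorizations to bound their lengths over strict complete intersections \cite[Theorem 3.8]{IMW22}, and KC and Pollitz bound their Loewy lengths \cite{KP24}. The corresponding length bound is false for the homology of a complex \cite{IW18}. Our point is that it remains true for the ring over which the complex is defined. Commuting linear forms with noncommutative coefficients also appear in recent work on the Eisenbud-Green-Harris conjecture \cite{OAI26}.

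For the bound by $\lambda(R)$ we separate a domain of multiplicity $e$ into $e$ sheets after a flat base change, in the spirit of Vasconcelos' use of the Cayley-Hamilton theorem \cite{Vas96}. In mixed characteristic a Noether normalization of degree $e$ need not exist. As a substitute we factor a power series in a ring of Witt vectors, following the model of Fargues and Fontaine \cite{FF18}, and then use Andr\'e's flatness lemma and a device of Gabber.

Section~\ref{s_background} collects the background. Section~\ref{s_cm} proves the lemma on matrix factorizations, the logarithmic bound, and Theorem~\ref{thmC}. Section~\ref{s_general} completes the proof of Theorem~\ref{thmA}, and Section~\ref{s_sharp} gives the examples needed for Theorem~\ref{thmB}.

\section{Notation and background}\label{s_background}

\subsection{Fixed notation}
Local rings are noetherian; a \emph{quasi-local} ring is any commutative ring with a unique maximal ideal. We keep the minimal Cohen presentation $\widehat R=Q/I$ from the introduction, with $(Q,\m,k)$ complete, and $n=\rank_kI/\m I$. The category of $R$-complexes with finitely generated total homology is $\Df(R)$, and $\codim\V_R(M)=n-\dim\V_R(M)$. Length is denoted by $\ell$.

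The Koszul complex on a list $\f=f_1,\ldots,f_c$ is the dg algebra
\[
K(\f)\coloneqq Q[\eta_1,\ldots,\eta_c\mid\partial\eta_i=f_i]\,.
\]
If $\f$ lies in an ideal $J$, then complexes of $Q/J$-modules are dg $K(\f)$-modules on which the $\eta_i$ act as zero.

The \textbf{orders} of $R$ are the integers $2\les d_1\les\cdots\les d_n$ determined by
\[
\rank_k I/(\m I+I\cap\m^{d+1})=\#\{i\mid d_i\les d\}\quad\text{for all }d\,.
\]

\subsection{Cohomological support}

\begin{chunk}\label{c_support}
Let $f_1,\ldots,f_n$ generate $I$, let $E$ be their Koszul complex, and put $\cS=k[\chi_1,\ldots,\chi_n]$ with $\chi_i$ of cohomological degree $2$. We identify the $\chi_i$ with the basis of $(I/\m I)^\vee$ dual to the $f_i$. For $M$ in $\Df(R)$, choose a semifree resolution $F$ of $\widehat M$ over $E$ that is bounded below and degreewise finite. Then $\Ext_E(\widehat M,k)$ is the homology of
\[
\mathcal C\coloneqq\cS\otimes_k\Hom_Q(F,k)\,,\qquad\partial=1\otimes\partial+\textstyle\sum_i\chi_i\otimes\eta_i\,.
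\]
It is a finitely generated $\cS$-module, and $\V_R(M)$ is its support. This set is nonempty if $M\not\simeq0$, and a change of generators of $I$ only changes coordinates. The description of $\Ext$ is valid over the Koszul complex on any list, and for any resolution that is a bounded below complex of finite free $Q$-modules. See \cite[Sections 2 and 3]{AB00}, \cite{Pol21}, and \cite[2.1]{BGP25}.
\end{chunk}

\begin{lemma}\label{l_slice}
For $c\les n$, the $k$-vector space $\Ext_{K(f_1,\ldots,f_c)}(\widehat M,k)$ has finite rank if and only if $\V_R(M)\cap\cV(\chi_{c+1},\ldots,\chi_n)\subseteq\{\bm0\}$. In that case $\codim\V_R(M)\ges c$.
\end{lemma}

\begin{proof}
Put $H_j=\HH(\mathcal C/(\chi_{j+1},\ldots,\chi_n)\mathcal C)$. By \ref{c_support}, $H_c$ is the vector space in question. Up to shifts there are exact sequences
\[
0\to H_j/\chi_jH_j\to H_{j-1}\to(0:_{H_j}\chi_j)\to0\,,
\]
so $H_{j-1}$ is finitely generated with support $\Supp H_j\cap\cV(\chi_j)$. Hence $\Supp H_c=\V_R(M)\cap\cV(\chi_{c+1},\ldots,\chi_n)$, and both claims follow.
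\end{proof}

\begin{chunk}\label{c_essential}
Let $(P,\n)$ be a quasi-local ring and $J\subseteq\n$ an ideal. We call a list $\f$ of elements of $J$ \textbf{essential in $J$} if there is a quasi-isomorphism $F\to N$ of dg modules over $E=K(\f)$ such that
\begin{itemize}
\item $N$ is a complex of $P/J$-modules, and
\item $F$ is nonzero and finite free as a graded $E$-module, with $\partial F\subseteq(\n+E_{\ges1})F$.
\end{itemize}
This property persists under two operations.
\begin{enumerate}
\item If $P\to P'$ is a flat local map of quasi-local rings, then $\f$ is essential in $JP'$. Indeed, one can apply $-\otimes_PP'$ to $F\to N$.
\item If $\bm x\subseteq\n$ is a regular sequence on $P/J$, then $\f$ is essential in $J+(\bm x)$. Indeed, as $F$ is semifree we may replace $N$ by a semifree resolution over $P/J$. Then $F\otimes_PK(\bm x)\to N\otimes_PK(\bm x)\to N/\bm xN$ are quasi-isomorphisms.
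\end{enumerate}
\end{chunk}

\begin{proposition}\label{p_essential}
Assume $k$ is infinite. Let $M$ be a nonzero object of $\Df(R)$ and $c=\codim\V_R(M)$. There is a subspace $Y\subseteq I/\m I$ of rank $c$ such that any list $f_1,\ldots,f_c$ in $I$ lifting a basis of $Y$ is essential in $I$. Such a list can be chosen with $f_i\in\m^{d_i}$.
\end{proposition}

\begin{proof}
Choose $n-c$ linear forms in $\cS$ that are a system of parameters for $\Ext_E(\widehat M,k)$, and let $Y$ be their common kernel. Extend the given list to a minimal generating set of $I$. The chosen forms then span the same space as $\chi_{c+1},\ldots,\chi_n$, so $\Ext_{K(f_1,\ldots,f_c)}(\widehat M,k)$ has finite rank by Lemma~\ref{l_slice}. Thus the minimal semifree resolution of $\widehat M$ over $K(f_1,\ldots,f_c)$, which exists by \cite[Appendix B]{AINSW19}, has a finite basis, and the list is essential.

The image of $I\cap\m^{d_i}$ in $I/\m I$ has codimension at most $i-1$, so it meets $Y$ in a subspace of rank at least $c-i+1$. We can therefore choose $f_c,f_{c-1},\ldots,f_1$ in turn with $f_i\in I\cap\m^{d_i}$.
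\end{proof}

\subsection{Multiplicity and Loewy length}

\begin{chunk}\label{c_lambda}
Let $T$ be a complete local ring. For a prime $\p$, let $T(\p)=\HH^0_\p(T_\p)$, and let $l_\p$ be the Loewy length of this $T_\p$-module. It is zero unless $\p\in\Ass T$. We claim that for every prime $\q$ the ideal $\prod_{\p\subseteq\q}\p^{l_\p}$ vanishes in $T_\q$. By induction on the height, $\prod_{\p\subsetneq\q}\p^{l_\p}T_\q$ has finite length. It therefore lies in $T(\q)$ and is killed by $\q^{l_\q}$, which proves the claim. Taking $\q$ maximal gives
\[
\lambda(T)\les\sum_{\p\in\Ass T}l_\p\,e(T/\p)\les\sum_{\p\in\Ass T}\ell(T(\p))\,e(T/\p)\eqqcolon\adeg T\,.
\]
If $T$ is \textbf{unmixed}, meaning that $\dim T/\p=\dim T$ for all $\p\in\Ass T$, then $\adeg T=e(T)$ by the associativity formula.
\end{chunk}

\begin{chunk}\label{c_residue}
There is a flat local map $Q\to\tilde Q$ to a complete regular local ring with maximal ideal $\m\tilde Q$ and algebraically closed residue field. Put $\tilde R=\tilde Q/I\tilde Q$ and $\tilde M=\widehat M\otimes_Q\tilde Q$. The rings $R$ and $\tilde R$ have the same orders, Hilbert function, depth, and dimension, and $\dim\V_{\tilde R}(\tilde M)=\dim\V_R(M)$ by \ref{c_support}.

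Moreover $\lambda(\tilde R)\les\lambda(R)$. Indeed, for a prime $P$ of $Q$ the module $Q/P$ embeds in $Q/(\bm g)$, where $\bm g$ is a maximal regular sequence in $P$. So $\tilde Q/P\tilde Q$ embeds in a Cohen-Macaulay ring and is unmixed, of multiplicity $e(Q/P)$. By \ref{c_lambda}, $P\tilde Q$ contains a product of primes containing $P$ whose multiplicities add up to at most $e(Q/P)$.

Consequently, in proving our inequalities we may assume that $R$ is complete and $k$ is algebraically closed.
\end{chunk}

\subsection{Perfectoid rings}
The following facts are used only in Lemma~\ref{l_witt}. We write $W(-)$ for the $p$-typical Witt vectors and $[-]$ for the Teichm\"uller lift.

\begin{chunk}\label{c_perfectoid}
Let $\cO$ be a perfect $\mathbb F_p$-algebra and $\xi=[a]+pu\in W(\cO)$, where $u$ is a unit and $\cO$ is $a$-adically complete. Put $C=W(\cO)/(\xi)$.
\begin{enumerate}
\item The ring $C$ is perfectoid, and hence reduced \cite[Theorem 3.10]{BS22}, \cite[Section 2.1]{CS24}.
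\item Every perfectoid $C$-algebra $C_1$ has the form $W(\cO_1)/(\xi)$ for a perfect $\cO$-algebra $\cO_1$, its tilt. The element $\xi$ is a nonzerodivisor in $W(\cO)$ and in $W(\cO_1)$. Any element of $C_1$ with a compatible system of $p$-power roots is the class of $[\gamma]$ for some $\gamma\in\cO_1$. See \cite[Section 3]{BS22}.
\item Andr\'e's flatness lemma, in the form \cite[Theorem 7.14]{BS22}, provides a perfectoid $C$-algebra $C_1$ over which every monic polynomial is a product of linear factors, and which is $p$-completely faithfully flat over $C$. The last condition means that for each nonzero $C/pC$-module $Y$, the complex $C_1\lotimes_CY$ is nonzero and concentrated in degree zero.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c_flat}
Let $\Lambda$ be a noetherian ring that is complete with respect to an ideal $\fa$. If $N/\fa N$ is flat over $\Lambda/\fa$ and $\Tor_1^\Lambda(\Lambda/\fa,N)=0$, then the $\fa$-adic completion of $N$ is flat over $\Lambda$ \cite[Tag 0AGW]{Stacks}.
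\end{chunk}

\section{Lower bounds from matrix factorizations}\label{s_cm}

Everything in this paper is derived from the following lemma. Its proof needs no noetherian hypothesis, which will matter in Section~\ref{s_general}.

\begin{lemma}\label{l_key}
Let $(P,\n)$ be a quasi-local ring and $\f=f_1,\ldots,f_c$ a list that is essential in an ideal $J$. For each $i$, let $\alpha_i,\beta_i$ be endomorphisms of a finite free $P$-module $U_i$ with images in $\n U_i$ and $\alpha_i\beta_i=\beta_i\alpha_i=f_i$. Put $U=U_1\otimes\cdots\otimes U_c$ and $\beta=\beta_1\otimes\cdots\otimes\beta_c$.
\begin{enumerate}
\item If $\rho\colon U\to P$ is linear and $\rho\beta(U)\subseteq J$, then $\rho(U)\subseteq\n$.
\item If $u\in U$ and $\beta u\in JU$, then $u\in\n U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is part (1) for the transposed maps, so we prove (1). Let $\alpha_i$ and $\beta_i$ act on $U$ through the $i$th factor; all these operators commute. Put $E=K(\f)$, with its usual basis $\eta_A$ indexed by the subsets $A$ of $\{1,\ldots,c\}$. Let $L=\bigoplus_A\eta_A\otimes U$ be the Koszul complex of $\alpha_1,\ldots,\alpha_c$ acting on $U$. Since $\alpha_i\beta_i=f_i$, the formula
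\[
\eta_i\cdot(\eta_A\otimes u)=\eta_i\eta_A\otimes\beta_iu
\]
makes $L$ a dg $E$-module. Note that $\partial L$ and $E_{\ges1}L$ lie in $\n L$. Define
\[
\psi\colon L\to E\,,\qquad\psi(\eta_A\otimes u)=\rho\Big(\prod_{i\notin A}\beta_i\,u\Big)\eta_A\,.
\]
This map is $E$-linear by inspection, and it is a chain map because $\beta_i\alpha_i=f_i$. By hypothesis $\psi(L_0)\subseteq J$.

Let $\pi\colon F\to N$ be a quasi-isomorphism as in \ref{c_essential}, and consider
\[
\Psi\colon L\otimes_EF\to F\,,\qquad\Psi(l\otimes y)=\psi(l)y\,.
\]
Since $J+E_{\ges1}$ annihilates $N$, we have $\pi\Psi=0$. The source of $\Psi$ is a bounded complex of free $P$-modules and $\pi$ is a quasi-isomorphism, so $\Psi$ is nullhomotopic over $P$. Hence $\Psi\otimes_PP/\n$ takes cycles to boundaries.

The differential of $L\otimes_EF$ vanishes modulo $\n$, because $\partial F\subseteq(\n+E_{\ges1})F$ and $\partial L+E_{\ges1}L\subseteq\n L$. So for every $u\in U$ and $y\in F$ the element
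\[
\Psi\big((\eta_1\cdots\eta_c\otimes u)\otimes y\big)=\rho(u)\,\eta_1\cdots\eta_c\,y
\]
is a boundary in $F/\n F$. Take $y$ of the largest degree in an $E$-basis of $F$. Then $\eta_1\cdots\eta_cy$ is a nonzero element in the top degree of $F/\n F$, where there are no nonzero boundaries. Thus $\rho(u)\in\n$.
\end{proof}

\begin{corollary}\label{c_product}
Let $f_1,\ldots,f_c$ be essential in $J$, as above. If $\fa_1,\ldots,\fa_c\subseteq\n$ are ideals with $f_i\in\n\fa_i$, then $\fa_1\cdots\fa_c\not\subseteq J$.
\end{corollary}

\begin{proof}
If $\alpha\beta=\beta\alpha=g$ for square matrices $\alpha$ and $\beta$, then
\[
\alpha'=\begin{pmatrix}\alpha&-a\\ b&\beta\end{pmatrix}\quad\text{and}\quad\beta'=\begin{pmatrix}\beta&a\\-b&\alpha\end{pmatrix}
\]
satisfy $\alpha'\beta'=\beta'\alpha'=g+ab$. Write $f_i=\sum_ja_jb_j$ with $a_j\in\fa_i$ and $b_j\in\n$. Starting from $(\alpha,\beta)=(b_1,a_1)$ and iterating, we obtain a factorization $(\alpha_i,\beta_i)$ of $f_i$ with entries in $\n$ such that the first row of $\beta_i$ has entries in $\fa_i$. The first row of $\beta_1\otimes\cdots\otimes\beta_c$ then has entries in $\fa_1\cdots\fa_c$. Now apply Lemma~\ref{l_key}(1) to the first coordinate function.
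\end{proof}

The next lemma is the generalized Clifford algebra construction underlying \cite{HUB91}. We include a proof that is independent of the characteristic.

\begin{lemma}\label{l_root}
If $f\in\m^d$ with $d\ges2$, then there is a square matrix $\tau$, of positive size and with entries in $\m$, such that $\tau^d=f$. If $f$ is a form of degree $d$ in $Q=k[\![x_1,\ldots,x_m]\!]$, then the entries of $\tau$ can be taken to be linear forms.
\end{lemma}

\begin{proof}
Write $f=g_1+\cdots+g_r$ with $g_j=a_{j1}\cdots a_{jd}$ and $a_{jl}\in\m$. In the second case take the $a_{jl}$ linear. Let $\zeta\in\mathbb C$ be a primitive $d$th root of unity and $Q'=Q\otimes_{\mathbb Z}\mathbb Z[\zeta]$. On the free $Q'$-module with basis $v_l$, for $l\in\mathbb Z/d$, define $A_jv_l=a_{jl}v_{l+1}$ and $Dv_l=\zeta^lv_l$. On its $r$th tensor power put
\[
\tau_j=D^{\otimes(j-1)}\otimes A_j\otimes1^{\otimes(r-j)}\,.
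\]
Then $\tau_j^d=g_j$, and $\tau_j\tau_i=\zeta\tau_i\tau_j$ for $i<j$. The relation $YX=\zeta XY$ implies $(X+Y)^d=X^d+Y^d$, as the intermediate Gaussian binomial coefficients vanish in $\mathbb Z[\zeta]$. So $\tau=\sum\tau_j$ satisfies $\tau^d=f$. Finally, $Q'$ is finite free over $Q$, and as a matrix over $Q$ the entries of $\tau$ are integer linear combinations of the $a_{jl}$.
\end{proof}

\begin{proposition}\label{p_length}
Let $J\subseteq\m$ be an ideal of $Q$ and $T=Q/J$. Suppose that $f_1,\ldots,f_c$ is essential in $J$ and $f_i\in\m^{d_i}$ for some integers $d_i\ges2$. Write
\[
\prod_{i=1}^c(1+z+\cdots+z^{d_i-1})=\sum_jh_jz^j\,.
\]
\begin{enumerate}
\item If $T$ is artinian, then $\ell(\m^jT)\ges\sum_{i\ges j}h_i$ for all $j$. In particular $\ell(T)\ges d_1\cdots d_c$, and if equality holds then $\ell(\m T/\m^2T)\les c$.
\item If $Q=k[\![x_1,\ldots,x_m]\!]$, the ideal $J$ is generated by forms, and $f_i$ is a form of degree $d_i$, then $\ell(\m^jT/\m^{j+1}T)\ges h_j$ for all $j$.
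\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l_root} there is an endomorphism $\tau_i$ of a nonzero finite free module $U_i$ with $\tau_i^{d_i}=f_i$ and $\tau_iU_i\subseteq\m U_i$. Let $U=\bigotimes U_i$, of rank $r$, and let $N=U/JU\cong T^r$. The $\tau_i$ act on $N$ as commuting operators with $\tau_i^{d_i}=0$. Put $\delta=(d_1-1,\ldots,d_c-1)$. Lemma~\ref{l_key}(2), with $\alpha_i=\tau_i$ and $\beta_i=\tau_i^{d_i-1}$, gives
\begin{equation}\label{e_kernel}
\ker(\tau^\delta\colon N\to N)\subseteq\m N\,.
\end{equation}
Consider the exponent vectors $a$ with $0\les a_i<d_i$ for all $i$. Exactly $h_j$ of them have total degree $|a|=j$. If $b\neq a$ is another one with $|b|\ges|a|$, then $b_i>a_i$ for some $i$, so
\begin{equation}\label{e_kill}
\tau^{\delta-a}\tau^b=0\quad\text{on }N\,.
\end{equation}

(1) List these vectors as $a(1),a(2),\ldots$ with nondecreasing total degree, and put $N_l=\sum_{l'\ges l}\tau^{a(l')}N$. By \eqref{e_kill}, the operator $\tau^{\delta-a(l)}$ induces a surjection $N_l/N_{l+1}\to\tau^\delta N$. By \eqref{e_kernel}, $\tau^\delta N$ maps onto $N/\m N$. So each of the $d_1\cdots d_c$ quotients $N_l/N_{l+1}$ has length at least $r$. As $N_l\subseteq\m^jN$ whenever $|a(l)|\ges j$, we obtain
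\[
r\,\ell(\m^jT)=\ell(\m^jN)\ges r\sum_{i\ges j}h_i\,.
\]
If $\ell(T)=d_1\cdots d_c$, then every quotient has length exactly $r$. In particular this holds for $N_1/N_2=N/\sum\tau_iN$, which forces $\m N=\sum\tau_iN$. Then $\m N/\m^2N$ is a quotient of $(N/\m N)^c$, so $\ell(\m T/\m^2T)\les c$.

(2) Choose the $\tau_i$ with linear entries, and let $N'\cong k^r$ be the span of the basis vectors of $N$. The vectors in $\tau^aN'$ are homogeneous of degree $|a|$, and $\tau^\delta$ is injective on $N'$ by \eqref{e_kernel}. Suppose $\sum_{|a|=j}\tau^au_a=0$ with $u_a\in N'$. Applying $\tau^{\delta-a}$ and using \eqref{e_kill} gives $\tau^\delta u_a=0$, so $u_a=0$. Hence the degree $j$ part of $T^r$ has rank at least $rh_j$.
\end{proof}

The next theorem contains the Cohen-Macaulay part of Theorem~\ref{thmA}.

\begin{theorem}\label{t_cm}
Let $R$ be a Cohen-Macaulay local ring with orders $d_1\les\cdots\les d_n$. If $M$ is a nonzero object of $\Df(R)$ and $c=\codim\V_R(M)$, then
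\[
e(R)\ges d_1\cdots d_c\ges2^c\,,
\]
and the first inequality is strict unless $R$ is complete intersection. If $R$ is artinian, then also $\ell\ell(R)\ges1+\sum_{i=1}^c(d_i-1)$.
\end{theorem}

\begin{proof}
By \ref{c_residue} we may assume that $R=Q/I$ and $k$ is infinite. Proposition~\ref{p_essential} gives a list $f_1,\ldots,f_c$ that is essential in $I$, with $f_i\in\m^{d_i}$. Let $\bm x\subseteq\m$ lift a minimal generating set of a minimal reduction of $\m R$. It is a regular sequence on $R$ of length $\dim R$, and $T=R/\bm xR$ has length $e(R)$. By \ref{c_essential}(2) the list remains essential in $I+(\bm x)$, so Proposition~\ref{p_length}(1) gives $e(R)\ges d_1\cdots d_c$. If equality holds, then
\[
\codepth R=\dim Q-\dim R\les\ell(\m T/\m^2T)\les c\,.
\]
Thus \eqref{e_codepth} is an equality, and $R$ is complete intersection by \cite[Theorem A]{BGP24}. For the last claim, take $j=\sum(d_i-1)$ in Proposition~\ref{p_length}(1).
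\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may extend $k$ to be infinite, and complete. The forms of degree $d$ in $I$ map onto $I/\m I$. So by Proposition~\ref{p_essential} there is an essential list of $c$ forms of degree $d$. Choose a regular sequence $\bm x$ on $R$ consisting of $\depth R$ linear forms. By \ref{c_essential}(2) and Proposition~\ref{p_length}(2), the Hilbert series of $R/\bm xR$ is coefficientwise at least $(1+z+\cdots+z^{d-1})^c$. Now multiply by $(1-z)^{-\depth R}$.
\end{proof}

\section{Lower bounds over arbitrary local rings}\label{s_general}

When $R$ is artinian, \eqref{e_loewy} follows from Corollary~\ref{c_product} with all $\fa_i=\m$. In general we would like to take the $\fa_i$ to be primes whose product lies in $I$. However, an equation of $R$ can be a minimal generator of such a prime $P$, and then it does not lie in $\m P$. The following result removes this obstacle after a flat extension, at the cost of replacing $P$ by $e(Q/P)$ ideals.

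\begin{proposition}\label{p_sheets}
Let $(Q,\m,k)$ be a complete regular local ring with $k$ algebraically closed, $P$ a prime ideal, and $s=e(Q/P)$. There are a flat local map from $Q$ to a quasi-local ring $(Q',\m')$, and ideals $\fa_1,\ldots,\fa_s\subseteq\m'$, such that
\[
\fa_1\cdots\fa_s\subseteq PQ'\quad\text{and}\quad(P\cap\m^2)Q'\subseteq\m'\fa_j\ \text{ for all }j\,.
\]
\end{proposition}

\begin{construction_placeholder_removed}
\end{construction_placeholder_removed}
\begin{chunk}\label{c_setup}
We first fix notation for the proof. Let $T=Q/P$ and $d=\dim T$. Put $\Gamma=k$ if $k$ has characteristic zero, and $\Gamma=W(k)$ if $k$ has characteristic $p>0$. Cohen's structure theorem gives a local map $\Gamma\to Q$ inducing the identity on $k$. Extend it to
\[
\Lambda\coloneqq\Gamma[\![X_1,\ldots,X_d]\!]\longrightarrow Q
\]
in such a way that $\bm X=X_1,\ldots,X_d$ generates a minimal reduction of $\m T$. Then $T$ is finite over the image $A$ of $\Lambda$, which is a domain of dimension $d$. Hence $A=\Lambda/(G)$, where $G=0$ if $k$ has characteristic zero, and $G$ is a prime element otherwise. In both cases $A$ is Cohen-Macaulay and $\bm X$ is a system of parameters for it. Put
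\[
t=\ell(A/\bm XA)\quad\text{and}\quad r=\rank_AT\,,\qquad\text{so that}\quad s=e(\bm XT)=rt\,.
\]
In characteristic zero $t=1$. Otherwise $t$ is the valuation of $G(0)\in W(k)$.

Fix a monic polynomial $\mu\in A[Z]$ whose roots in $T$ generate $T$ as an $A$-algebra. We call an $A$-algebra $C$ \textbf{split} if $A\to C$ factors through a module-finite extension domain of $A$ over which $\mu$ is a product of linear factors. Any algebra over a split algebra is split.
\end{chunk}

\begin{lemma}\label{l_witt}
There are a flat local map from $\Lambda$ to a quasi-local ring $(B,\n)$, and elements $\xi_1,\ldots,\xi_t\in\n$ with $G=\xi_1\cdots\xi_t$, such that for each $i$ the $A$-algebra $B/\xi_iB$ is split and $\n^2\cap\xi_iB\subseteq\xi_i\n$.
\end{lemma}

\begin{proof}
Suppose first that $k$ has characteristic zero, so that $A=\Lambda$. Let $D$ be a module-finite extension domain over which $\mu$ is a product of linear factors. By \cite{HH92}, $D$ has a balanced big Cohen-Macaulay algebra, and this is faithfully flat over the regular ring $\Lambda$. Let $B$ be its localization at a prime lying over the maximal ideal of $\Lambda$, and take $\xi_1=0$.

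From now on $k$ has characteristic $p$. Put $\bar\Lambda=k[\![\bm X]\!]$. The Frobenius lift of $\Lambda$ with $X_i\mapsto X_i^p$ determines a $W(k)$-algebra map $\Lambda\to W(\bar\Lambda)$ with $X_i\mapsto[X_i]$. So $W(\cO)$ is a $\Lambda$-algebra for every $\bar\Lambda$-algebra $\cO$, functorially in $\cO$. Call $\cO$ \emph{good} if it is perfect, faithfully flat over $\bar\Lambda$, and $\bm X$-adically complete and separated. From \ref{c_flat} we obtain:
\begin{enumerate}
\item[(a)] If $\cO$ is perfect, $\Tor_1^{\bar\Lambda}(k,\cO)=0$, and $\cO\neq\bm X\cO$, then the $\bm X$-adic completion of $\cO$ is good.
\item[(b)] If $\cO$ is good, then $W(\cO)$ is flat over $\Lambda$.
\end{enumerate}
For good $\cO$, call $\xi\in W(\cO)$ \emph{distinguished} if $\xi=[a]+pu$, with $u$ a unit and $a$ in the radical of $\bm X\cO$. Then \ref{c_perfectoid} applies to $\xi$, and $\xi$ stays distinguished under maps of good algebras.

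\smallskip
\emph{Step 1. There is a good $\cO$ such that $G$ is a product of $t$ distinguished elements of $W(\cO)$.}

Regard the Witt vectors $W_m$ of length $m$ as affine $m$-space over $\mathbb F_p$. We claim that the multiplication $W_m\times W_m\to W_m$ is flat. Consider the fiber $\{(v,w)\mid vw=g\}$ over a point $g$ with values in an algebraically closed field. For $0\les i\les m$, the elements $v$ that are $p^i$ times a unit form a variety of dimension $m-i$. For each such $v$, the admissible $w$ form either the empty set or a coset of $p^{m-i}W_m$, which has dimension $i$. So all fibers have dimension at most $m$. As the source and target are smooth of dimensions $2m$ and $m$, the claim follows.

Composing, the multiplication $W_m^t\to W_m$ is flat. Flatness is preserved by filtered colimits of ring maps, so we may let $m$ tend to infinity and pass to perfections. Thus multiplication induces a flat map $\mathcal U\to\mathcal U'$ between the perfect rings representing the functors $W$ and $W^t$ on perfect $\mathbb F_p$-algebras. The element $G$ defines a map from $\mathcal U$ to the perfection $\bar\Lambda_{\rm perf}$, which is flat over $\bar\Lambda$. The ring
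\[
\cO_0=\bar\Lambda_{\rm perf}\otimes_{\mathcal U}\mathcal U'
\]
is therefore perfect and flat over $\bar\Lambda$, and it carries a universal factorization $G=\xi_1\cdots\xi_t$ in $W(\cO_0)$.

Writing $G(0)$ as a product of $t$ uniformizers of $W(k)$ defines a map $\cO_0\to k$ that kills $\bm X$. Localize $\cO_0$ at its kernel. Then $\xi_i=[a_i]+pu_i$ with $u_i$ a unit. Let $\q$ be any prime of this localization containing $\bm X$, with residue field $\kappa$. In the discrete valuation ring $W(\kappa)$ each $\xi_i$ has valuation at most one, while their product $G(0)$ has valuation $t$. So each has valuation one, that is, $a_i\in\q$. Thus $a_i$ lies in the radical of $(\bm X)$, and by (a) the $\bm X$-adic completion of the localization is the required algebra.

\smallskip
\emph{Step 2. If $\cO$ is good and $\xi\in W(\cO)$ is a distinguished divisor of $G$, then there is a map $\cO\to\cO'$ of good algebras with $W(\cO')/(\xi)$ split.}

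Let $C=W(\cO)/(\xi)$, and take $C_1=W(\cO_1)/(\xi)$ as in \ref{c_perfectoid}(3). With $\xi=[a]+pu$ we have $C/pC=\cO/a\cO$. Since $p$ and $\xi$ are nonzerodivisors in both Witt rings, every $\cO/a\cO$-module $Y$ satisfies
\[
\cO_1\lotimes_\cO Y\simeq W(\cO_1)\lotimes_{W(\cO)}Y\simeq C_1\lotimes_CY\,.
\]
The nonzero module $\cO/\bm X\cO$ is killed by a power of $a$, so it has a finite filtration by such modules $Y$. Hence $\cO_1\lotimes_{\bar\Lambda}k\simeq\cO_1\lotimes_\cO\cO/\bm X\cO$ is nonzero and concentrated in degree zero. By (a), the completion $\cO_2$ of $\cO_1$ is good. Put $C_2=W(\cO_2)/(\xi)$, a nonzero reduced $C_1$-algebra. Multiplication by $G/\xi$ embeds $C_2$ in $W(\cO_2)/(G)$, which is flat over $A$ by (b). So $C_2$ is torsion-free over $A$.

Let $\tilde D$ be the universal splitting algebra of $\mu$ over $A$. It is finite free over $A$, and there is an $A$-algebra map $\tilde D\to C_1$. For each minimal prime $\p$ of $\tilde D$, the quotient $\tilde D/\p$ is a module-finite extension domain of $A$. Choose $g_\p\notin\p$ lying in all the other minimal primes. The sum of the $g_\p$ is a unit in the artinian ring $\tilde D\otimes_A\Frac A$, so it divides a nonzero element of $A$. Therefore some $g_\p$ has nonzero image in $C_2$; fix this $\p$.

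The image of $g_\p$ in $C_1$ has a compatible system of $p$-power roots. So its image in $C_2$ is the class of $[\gamma]$ for some nonzero $\gamma\in\cO_2$. Since $g_\p\p$ is nilpotent and $C_2$ is reduced,
\begin{equation}\label{e_almost}
[\gamma^{1/p^N}]\cdot\p C_2=0\quad\text{for all }N\ges0\,.
\end{equation}
We now apply a device due to Gabber; compare \cite{And20}. Put
\[
\Pi=\prod_{N\ges0}\cO_2\,,\qquad\gamma_\infty=(\gamma^{1/p^N})_N\in\Pi\,,\qquad\cO_3=\Pi[\gamma_\infty^{-1}]\,,
\]
with $\cO_2$ acting diagonally. The ring $\cO_3$ is perfect, and it is flat over the noetherian ring $\bar\Lambda$. If $\cO_3=\bm X\cO_3$, then $\gamma_\infty^l\in\bm X\Pi$ for some $l$. This gives $\gamma^l\in(\bm X)^{p^N}\cO_2$ for all $N$, so $\gamma=0$, a contradiction. By (a), the completion $\cO'$ of $\cO_3$ is good.

If $b\in W(\cO_2)$ lifts an element of $\p C_2$, then $b[\gamma_\infty]\in\xi W(\Pi)$ by \eqref{e_almost}, because $W$ commutes with products. Hence $b\in\xi W(\cO')$. So $\tilde D\to W(\cO')/(\xi)$ factors through $\tilde D/\p$, as required.

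\smallskip
\emph{Step 3.} Start with Step 1 and apply Step 2 to $\xi_1,\ldots,\xi_t$ in turn. This produces a good $\cO$ for which every $W(\cO)/(\xi_i)$ is split. Let $\kappa$ be the residue field of a maximal ideal of $\cO$; that ideal contains $\bm X$ by completeness. Let $(B,\n)$ be the localization of $W(\cO)$ at the kernel of $W(\cO)\to\kappa$. The map $\Lambda\to B$ is local, and it is flat by (b). The local map $B\to W(\kappa)$ sends each $\xi_i$ to a uniformizer. So $\xi_i\in\n$, and $\xi_ib\in\n^2$ implies $b\in\n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_sheets}]
Take $(B,\n)$ and $\xi_1,\ldots,\xi_t$ from Lemma~\ref{l_witt}. The ring $Q''=Q\otimes_\Lambda B$ is flat over $Q$. Since $Q$ and $\Lambda$ have the same residue field, $\m''=\m Q''+\n Q''$ is a maximal ideal. We construct ideals with the required properties in $Q''$, and take $Q'$ to be the localization at $\m''$.

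Put $C_i=B/\xi_iB$, and let $A\subseteq D_i\to C_i$ be a factorization showing that $C_i$ is split. The algebra $T\otimes_A\Frac D_i$ has dimension $r$ over $\Frac D_i$ and is generated by roots of $\mu$, so all its residue fields equal $\Frac D_i$. A composition series of this algebra thus yields $r$ homomorphisms to $\Frac D_i$, possibly with repetitions, whose kernels have product zero. They send roots of $\mu$ to roots of $\mu$, and so restrict to $A$-algebra maps
\[
\sigma_{i1},\ldots,\sigma_{ir}\colon T\to D_i\,.
\]
Let $J_{ij}\subseteq T\otimes_AD_i$ be the ideal generated by the elements $a\otimes1-1\otimes\sigma_{ij}(a)$ for $a\in T$. The finitely generated ideal $\prod_jJ_{ij}$ vanishes after tensoring with $\Frac A$. So there is a $g\in\Lambda\smallsetminus(G)$ with $g\prod_jJ_{ij}=0$ for all $i$.

We also write $\sigma_{ij}$ for the composite $Q\to T\to D_i\to C_i$. Define
\[
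\fa_{ij}=\ker\big(Q''\to C_i\,,\ a\otimes b\mapsto\sigma_{ij}(a)b\big)\,.
\]
There are $rt=s$ of these ideals. Put $N=Q''/PQ''=T\otimes_\Lambda B$. The image of $\fa_{ij}$ in $N/\xi_iN=T\otimes_AC_i$ is generated by $J_{ij}$. Hence $g\prod_j\fa_{ij}N\subseteq\xi_iN$ for each $i$, and therefore
\[
g^t\prod_{i,j}\fa_{ij}N\subseteq\xi_1\cdots\xi_tN=GN=0\,.
\]
The element $g$ is a nonzerodivisor on the domain $T$, and so on $N$ by flatness. This proves that $\prod_{i,j}\fa_{ij}\subseteq PQ''$.

Now fix $i$ and $j$. The kernel of $T\to C_i\to B/\n$ lies over the maximal ideal of $A$, so it is $\m T$. It follows that $\fa_{ij}\subseteq\m''$. It also follows that for each $a\in\m$ the element $\sigma_{ij}(a)$ lifts to some $\tilde a\in\n$, and then $a-\tilde a\in\fa_{ij}$. Let $f\in P\cap\m^2$, and write $f=\sum_la_lb_l$ with $a_l,b_l\in\m$. In $Q''$ we have
\[
f=\sum_l(a_l-\tilde a_l)b_l+\sum_l\tilde a_l(b_l-\tilde b_l)+\sum_l\tilde a_l\tilde b_l\,.
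\]
The first two sums lie in $\m''\fa_{ij}$. The third is an element of $\n^2$ whose image in $C_i$ is $\sigma_{ij}(f)=0$. So it lies in $\n^2\cap\xi_iB\subseteq\xi_i\n$, and hence also in $\m''\fa_{ij}$.
\end{proof}

Together with Theorem~\ref{t_cm} and \ref{c_lambda}, the next result proves Theorem~\ref{thmA}.

\begin{theorem}\label{t_general}
For every local ring $R$ and every nonzero object $M$ of $\Df(R)$,
\[
\codim\V_R(M)\les\lambda(R)-1\les\adeg\widehat R-1\,.
\]
\end{theorem}

\begin{proof}
The second inequality is in \ref{c_lambda}. For the first we may assume, by \ref{c_residue}, that $R=Q/I$ and $k$ is algebraically closed. Put $c=\codim\V_R(M)$ and $s=\lambda(R)$, and let $f_1,\ldots,f_c$ be essential in $I$, as in Proposition~\ref{p_essential}.

Choose primes $P_1,\ldots,P_m$ containing $I$ with $P_1\cdots P_m\subseteq I$ and $\sum e(Q/P_l)=s$. Apply Proposition~\ref{p_sheets} to each $P_l$ to obtain $Q'_l$. Let $(Q',\m')$ be the localization of $Q'_1\otimes_Q\cdots\otimes_QQ'_m$ at a prime containing the maximal ideals of all the factors. Such a prime exists because the tensor product over $k$ of their residue fields is nonzero. The map $Q\to Q'$ is flat and local. As $I\subseteq P_l\cap\m^2$ for each $l$, we obtain ideals $\fa_1,\ldots,\fa_s\subseteq\m'$ with
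\[
\fa_1\cdots\fa_s\subseteq IQ'\quad\text{and}\quad IQ'\subseteq\m'\fa_j\ \text{ for all }j\,.
\]
Suppose $c\ges s$, and put $\fa_j=\m'$ for $s<j\les c$. Then $f_j\in\m'\fa_j$ for all $j\les c$, and $\fa_1\cdots\fa_c\subseteq IQ'$. But $f_1,\ldots,f_c$ is essential in $IQ'$ by \ref{c_essential}(1), which contradicts Corollary~\ref{c_product}.
\end{proof}

For example, if $R$ is the local ring at the origin of a reduced union of $s$ linear spaces, then all nonempty supports have codimension less than $s$, whatever the dimensions of the spaces. There is also a consequence for the homotopy Lie algebra $\pi^*(R)$. By \cite[Theorem B]{BGP24}, the degree two part of its radical has rank at most $\codim\V_R(R)$. Theorems~\ref{t_cm} and \ref{t_general} therefore give:

\begin{corollary}
Every local ring $R$ satisfies $\rank_k\rad^2(\pi^*(R))<\lambda(R)$. If $R$ is Cohen-Macaulay, then $\rank_k\rad^2(\pi^*(R))\les\log_2e(R)$.\qed
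\end{corollary}

\section{Sharpness of the bounds}\label{s_sharp}

In this section $k$ is any field. Both examples use the following observation.

\begin{chunk}\label{c_test}
Let $R=Q/I$ be a minimal Cohen presentation. Suppose $f_1,\ldots,f_c\in I$ extends to a regular sequence $\f,\bm g$ generating an ideal $J\supseteq I$. The $f_i$ are linearly independent modulo $\m J$, so they are part of a minimal generating set of $I$. The module $Q/J$ has finite projective dimension over $Q/(\f)\simeq K(\f)$. By Lemma~\ref{l_slice}, $\codim\V_R(Q/J)\ges c$.
\end{chunk}

\begin{example}\label{ex_fiber}
Let $R_0=k[\![y_1,\ldots,y_N]\!]/I_0$ with $I_0\subseteq(\bm y)^2$, and for $c\ges0$ put
\[
R=k[\![w_1,\ldots,w_c,y_1,\ldots,y_N]\!]/\big((w_1^2,\ldots,w_c^2)+(\bm w)(\bm y)+(I_0)\big)\,.
\]
Applying \ref{c_test} with $f_i=w_i^2$ and $\bm g=\bm y$ gives $\codim\V_R(R/\bm yR)\ges c$. If $R_0$ is artinian, then $\ell(R)=2^c+\ell(R_0)-1$. If $\dim R_0>0$, then $e(R)=e(R_0)$.

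For a specific case, let $c\ges3$ and $N=2^{c-1}$, and let $I_0$ be generated by $y_1^N$ and all quadratic monomials other than $y_1^2$. Then $R$ has length $2^{c+1}-2$, codepth $c+2^{c-1}$, and Loewy length $2^{c-1}$. The inequalities \eqref{e_codepth} and \eqref{e_loewy} only say that nonempty supports have codimension at most $2^{c-1}-1$. Theorem~\ref{t_cm} gives the exact bound $c$.
\end{example}

\begin{example}\label{ex_domain}
Fix $c\ges1$. Let $A=k[\![x_1,y_1,\ldots,x_c,y_c]\!]$, with maximal ideal $\m_A$, and let $\fa$ be the ideal generated by all the $x_i^2$, $x_iy_i$, and $y_i^2$. Inside the domain $A[\theta]$, where $\theta^{c+1}=x_1$, consider the subring
\[
R=A\oplus\fa\theta\oplus\fa^2\theta^2\oplus\cdots\oplus\fa^c\theta^c\,.
\]
It is a complete local domain, finite of rank $c+1$ over $A$, and its maximal ideal is generated by $\m_A$ and $\fa\theta$. Since $(a\theta)^{c+1}\in\m_A^{c+1}$ for $a\in\fa$, the ideal $\m_AR$ is a reduction of the maximal ideal. Hence $e(R)=c+1$.

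Let $Q=A[\![u_i,v_i,w_i\mid1\les i\les c]\!]$, and present $R$ as $Q/I$ by
\[
u_i\mapsto x_i^2\theta\,,\qquad v_i\mapsto y_i^2\theta\,,\qquad w_i\mapsto x_iy_i\theta\,.
\]
The elements $f_i=w_i^2-u_iv_i$ lie in $I$. The fiber ring $\bigoplus_j\fa^j/\m_A\fa^j$ is isomorphic to $k[x_i^2,y_i^2,x_iy_i\mid1\les i\les c]\cong k[\bm u,\bm v,\bm w]/(\f)$, and $R/\m_AR$ is its truncation:
\[
R/\m_AR\cong k[\bm u,\bm v,\bm w]/\big((\f)+(\bm u,\bm v,\bm w)^{c+1}\big)\,.
\]
This quotient, together with the ring map $R\to A/\m_A^2$ that kills $\fa\theta$, shows that $I\subseteq\m^2$. Moreover $(\bm w)^{c+1}\subseteq(w_1^2,\ldots,w_c^2)$, so $I$ lies in
\[
J=(\f,\bm x,\bm y,\bm u,\bm v)\,.
\]
The $5c$ displayed generators of $J$ are a system of parameters of $Q$, hence a regular sequence. By \ref{c_test},
\[
\codim\V_R(Q/J)\ges c=e(R)-1\,.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The upper bounds in (1) and (2) are in Theorem~\ref{thmA}. For the lower bound in (1), use Example~\ref{ex_fiber} with $c=\lfloor\log_2e\rfloor$ and $R_0$ artinian of length $e-2^c+1$. For (2), use Example~\ref{ex_domain} with $c=e-1$ when $e\ges2$, and a regular ring when $e=1$. For (3), use Example~\ref{ex_fiber} with $c$ arbitrary and $R_0$ a one-dimensional ring of multiplicity $e$.
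\end{proof}

\begin{remark}
The domain in Example~\ref{ex_domain} has $\lambda(R)=c+1$. So the bound by $\lambda(R)$ is attained for every value of $\lambda$, also in positive dimension. For $c\ges2$ this domain has $e(R)<2^c$, so neither the Cohen-Macaulay hypothesis in Theorem~\ref{t_cm} nor the depth in Theorem~\ref{thmC} can be relaxed for free: the first cannot be replaced by unmixedness, and Example~\ref{ex_fiber} with $R_0=k[\![y]\!]$ and $c\ges1$ shows that the second cannot be replaced by the dimension.
\end{remark}

\end{document}
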